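# The Cumulant Expansion Approach: A Criterion for Convergence and a Proof of Blow-Up

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cumulant expansion closes the equations of motion of $N$ two-level systems by discarding correlations among more than $o$ of them. Kerber, Ritsch and Ostermann found numerically that it may converge, deteriorate or diverge as $o$ grows, and asked for a rigorous a priori criterion. We give one for product initial states and arbitrary few-body interactions. It involves a single number $A$, the interaction strength per site integrated over time and discounted by local damping. If $A$ is below an explicit constant, the expansion converges exponentially in $o$, uniformly in $N$ and in time. For two-body Hamiltonians the worst-case error of a single-site observable then lies between $(A/20)^{2o}$ and $8(452A)^{2o}$. The criterion is optimal up to a constant factor, since at $A=22$ the error can grow exponentially with $o$. Finally, for every $o\ge2$ we construct a smooth two-body Hamiltonian on $o+1$ qubits for which the truncated equations blow up in finite time.

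## I. Introduction

The state of $N$ two-level systems has $4^N-1$ real parameters, which rules out an exact treatment of large ensembles. The cumulant expansion method (CEM) of order $o$ keeps only the $O(N^o)$ expectation values that involve at most $o$ sites [1]. Its first order is mean-field theory, its $N$-th order is exact, and the orders in between can be generated automatically [2].

Kerber, Ritsch and Ostermann [3] compared these orders with exact solutions for small systems. For a dipole-coupled chain the error decreased with $o$ ("the Good"). For a factoring annealer, second order could be worse than mean field ("the Bad"), and intermediate orders often diverged ("the Ugly"). They asked for a criterion of applicability, and whether the divergences belong to the equations or to the solver. As a possible cause they pointed to the three- and four-body terms of the annealer. Related instabilities have been observed in other truncated hierarchies [4–6], and non-uniform convergence in central spin models [7].

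The rigorous results known to us concern other limits or other approximations. For permutation-symmetric mean-field systems, Paul, Pulvirenti and Simonella bounded correlations by powers of $1/N$ [8], which leads to an asymptotic expansion [9]. Carollo recently showed that second order is exact as $N\to\infty$ for infinite-range systems prepared in an equal-weight mixture or superposition of two clustering states [10]. He also notes that systematic error control for the CEM is missing. Cluster expansions of the exact dynamics converge at short times [11], but they do not describe the solutions of the nonlinear closure.

In this paper we prove that all three behaviors occur, and we identify the parameter that separates the first from the other two. Let $\mathcal E_o(A)$ be the worst single-site error at order $o$ over all $N$, all product states, and all two-body Hamiltonians whose integrated interaction strength per site is at most $A$. We show that

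$$
\begin{aligned}
(A/20)^{2o}\le\mathcal E_o(A)&\le 8\,(452A)^{2o} &&\text{for } A<1/452,\ o\ge1,\\
\mathcal E_o(22)&\ge 2^{o/5} &&\text{for } o\ge9,\\
\mathcal E_o(A_*)&=\infty &&\text{for } o\ge2,
\end{aligned}\tag{1}
$$

where $A_*$ is a universal constant. The upper bound extends to dissipative and many-body interactions. All results concern the standard, unmodified CEM.

## II. The Cumulant Expansion

We write $\sigma_i^\alpha=X_i,Y_i,Z_i$ for the Pauli operators. A *string* $P$ is a product of Pauli operators on distinct sites, and its weight $|P|$ is the number of these sites.

As in Ruelle's algebraic method [12], we use commuting variables $x_i^\alpha$ with $x_i^\alpha x_i^\beta=0$ on each site $i$. Any polynomial decomposes as $f=\sum_Sf_S$, where $f_S$ contains exactly the sites in $S$ and has degree $|S|$. We denote the Euclidean norm of its coefficient tensor by $\|f_S\|$. Moments and cumulants are generated by

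$$
G=\Big\langle\prod_i(1+\mathbf x_i\cdot\boldsymbol\sigma_i)\Big\rangle,\qquad W=\log G=\sum_{S\ne\emptyset}\kappa_S .
$$

The coefficient of $W$ that belongs to a string $P$ is

$$
\kappa(P)=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}\langle P_B\rangle ,\tag{2}
$$

where $\pi$ runs over the partitions of the support of $P$.

The master equation is a linear equation $\dot G=\mathcal LG$. The CEM imposes it on strings of weight at most $o$, and evaluates longer strings by setting all cumulants of degree above $o$ to zero. Let $\Pi_o$ delete the terms of degree above $o$. The CEM then reads $W=\Pi_oW$ and $\Pi_o(e^W\dot W-\mathcal Le^W)=0$. Multiplication by $e^{\pm W}$ cannot lower degrees, so this is equivalent to

$$
\dot W=\Pi_o\big(e^{-W}\mathcal L\,e^{W}\big).\tag{3}
$$

We write $\langle P\rangle_o$ for the resulting moments. On a set of at most $o$ sites they define a Hermitian operator of unit trace. We call it a *pseudo-state*, since it need not be positive.

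## III. Models

### A. Interacting Two-Level Systems

The initial state is a product state, pure or mixed. The Lindbladian is piecewise continuous in time and has the form

$$
\mathcal L(t)=\sum_i\mathcal L_i(t)+\sum_{2\le|E|\le k}\mathcal L_E(t).
$$

Each $\mathcal L_i$ is a single-qubit Lindbladian. Each $\mathcal L_E$ acts on the qubits in $E$ and has traceless output. It need not be a Lindbladian itself, so the cross terms of collective decay are allowed. We assume no geometry or symmetry.

Let $W_E$ be the sum of the $\kappa_S$ with $S\cap E\neq\emptyset$. Since $\mathcal L_E$ commutes with multiplication by variables outside $E$, its contribution to Eq. (3) is

$$
F_E(W)=e^{-W_E}\mathcal L_E\,e^{W_E}.\tag{4}
$$

Tracelessness means that every term of $\mathcal L_Ef$ contains a site of $E$. For a single site, Eq. (4) reduces to $F_i(W)=\mathsf B_iW_{\{i\}}+\mathbf b_i\cdot\mathbf x_i$. Here $\dot{\mathbf r}=\mathsf B_i\mathbf r+\mathbf b_i$ is the Bloch equation of $\mathcal L_i$, and $\mathsf B_i$ acts on the tensor index of site $i$.

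We will use two consequences.

* **Autonomy.** If no interaction joins a set $\Lambda$ to its complement, the equations on $\Lambda$ are closed. If $|\Lambda|\le o$, they are the exact linear master equation for the pseudo-state on $\Lambda$. If all cumulants joining $\Lambda$ to its complement vanish, they remain zero.
* **Covariance.** Eq. (3) is covariant under time-dependent single-qubit rotations, because these preserve products and degrees.

### B. The Interaction Action

Let $J_E(t)$ be the operator norm of $\mathcal L_E(t)$ with respect to the Hilbert–Schmidt norm. For a Hamiltonian term, this is its largest eigenvalue minus its smallest. Let $\gamma(t)\ge0$ satisfy $\mathbf v\cdot\mathsf B_i\mathbf v\le-\gamma|\mathbf v|^2$ for all $i$ and all real $\mathbf v$. The choice $\gamma=0$ is always admissible, and spontaneous emission at rate $\Gamma$ gives $\gamma=\Gamma/2$ for any coherent drive. On a time interval $[0,T]$ we define

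$$
J(t)=\max_i\sum_{E\ni i}J_E(t),\qquad A_t=\int_0^tJ(s)\,e^{-\int_s^t\gamma}\,ds,\qquad A=\sup_{t\le T}A_t .\tag{5}
$$

We call $A$ the *action*. For constant rates, $A\le\min(JT,J/\gamma)$. Single-site fields do not contribute to it. For a two-site string $Q$, the pulse $e^{-i\theta Q/2}$ has action $|\theta|$.

### C. Measure of Error

We define $\mathcal E_o(A)$ as the supremum of $|\langle\sigma_i^\alpha\rangle_o-\langle\sigma_i^\alpha\rangle|$ over all systems with two-body Hamiltonian dynamics and action at most $A$. It is infinite if Eq. (3) fails to have a solution on $[0,T]$ for one of them. At first order each Bloch vector merely precesses, so $\mathcal E_1(A)\le2$ for all $A$.

## IV. The Good: Exponential Convergence at Small Action

**Theorem 1.** *Let $K=e\,4^k\sqrt{2^k-1}$, and suppose that $\varepsilon:=2(k+1)KA<1$. Then Eq. (3) has a solution on $[0,T]$ for every $N$ and $o$. For every string with $1\le|P|\le o$ and every $t\le T$,*

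$$
\big|\langle P\rangle_o-\langle P\rangle\big|\le2\cdot4^{|P|}\,\varepsilon^{\lceil o/(k-1)\rceil+\lceil(o+1-|P|)/(k-1)\rceil}.\tag{6}
$$

For $k=2$ we have $\varepsilon\le452A$, which gives the upper bound in Eq. (1).

*Proof.* Multiply every $\mathcal L_E$ by a complex parameter $u$ with $|u|<1/\varepsilon$. We bound the solution on this disc, show that the error vanishes to high order at $u=0$, and apply the Schwarz lemma. The bound uses a norm with a time-dependent weight, as in the abstract Cauchy–Kovalevskaya theorem [13].

*Step 1: one interaction term.* The norm $|f|_\lambda=\sum_S\lambda^{|S|}\|f_S\|$ is submultiplicative. We take

$$
\lambda(t)=e^{-2K|u|A_t}\in\big[e^{-1/(k+1)},1\big].
$$

Write $W=\sum_i\mathbf r_i\cdot\mathbf x_i+V$, where $\mathbf r_i(t)$ is the Bloch vector in the absence of interactions. Then $|\mathbf r_i|\le1$ and $V(0)=0$. Let $D_i$ project onto the terms that contain site $i$, and put

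$$
y_i=|D_iV|_\lambda,\qquad y_i^*=\sum_{S\ni i}|S|\,\lambda^{|S|}\|V_S\|\ \ge\ y_i .
$$

Assume for now that $y_i\le1/(2k)$ for all $i$. Then $|e^{\pm W_E}|_\lambda\le(1+\lambda)^ke^{1/2}$.

The map $\mathcal L_E$ sends a component $f_S$ to at most $2^k-1$ mutually orthogonal components, each of degree at least $|S|-k+1$. By the Cauchy–Schwarz inequality,

$$
|\mathcal L_Ef|_\lambda\le\sqrt{2^k-1}\,\lambda^{1-k}J_E\,|f|_\lambda .
$$

The function $\lambda^{1-k}(1+\lambda)^{2k}$ increases for $\lambda\ge(k-1)/(k+1)$, so it is at most $4^k$ on our range. Hence $|F_E|_\lambda\le KJ_E$.

The projection $D_i$ obeys the product rule. If $i\notin E$, it commutes with $\mathcal L_E$, and therefore

$$
D_iF_E=e^{-W_E}\mathcal L_E\big(e^{W_E}D_iV_E\big)-(D_iV_E)F_E .
$$

This gives $|D_iF_E|_\lambda\le2KJ_E|D_iV_E|_\lambda$. The sets $E$ that meet a given $S$ have total strength at most $|S|J$. Summing over $E\ni i$ and over $E\not\ni i$, we obtain

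$$
\sum_E|D_iF_E|_\lambda\le KJ\,(1+2y_i^*).\tag{7}
$$

*Step 2: a bound uniform in $N$ and $o$.* For $|S|\le o$ we have

$$
\dot V_S=\sum_{i\in S}\mathsf B_iV_S+u\sum_E(F_E)_S .
$$

The first term damps $\|V_S\|$ at a rate of at least $\gamma|S|$. Using Eq. (7) and $\dot A_t=J-\gamma A_t$, we find for the upper right derivative

$$
\dot y_i\le\Big(\frac{\dot\lambda}{\lambda}-\gamma+2K|u|J\Big)y_i^*+K|u|J
=-\gamma\,(1-2K|u|A_t)\,y_i^*+K|u|J .
$$

With $\beta=k/(k+1)$, the right side is at most $-\beta\gamma y_i+K|u|J$. Thus $d_i=y_i-K|u|A_t$ satisfies

$$
\dot d_i\le-\beta\gamma d_i+(1-\beta)\gamma K|u|A,\qquad d_i(0)=0 .
$$

It follows that $d_i\le(1-\beta)K|u|A/\beta$, and so

$$
y_i\le K|u|A/\beta<1/(2k).
$$

By continuity, the assumption of Step 1 never fails. The solution therefore exists on $[0,T]$ and is holomorphic in $u$. Keeping only the variables in the support of $P$, we get

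$$
|\langle P\rangle_o|\le\big[(1+\lambda^{-1})\,e^{1/(2k)}\big]^{|P|}\le4^{|P|}.\tag{8}
$$

The case $o=N$ gives the same bound for the exact moments.

*Step 3: the order of the error.* The coefficient of $u^p$ in $W$ has degree at most $1+p(k-1)$. To see this by induction, note that $F_E$ is built from products of terms that each contain a site of $E$. A factor of order $u^{p_j}$ thus contains at most $p_j(k-1)$ sites outside $E$. The corresponding term of $uF_E$ has order $p=1+\sum_jp_j$ and degree at most $k+(k-1)\sum_jp_j=1+p(k-1)$. The matrices $\mathsf B_i$ preserve degrees.

The discarded part $\mathcal R=(1-\Pi_o)\,u\sum_EF_E(W)$ has degree at least $o+1$. By the same count, it is $O(u^{\lceil o/(k-1)\rceil})$. The function $\tilde G=e^W$ satisfies

$$
\partial_t\tilde G=\mathcal L\tilde G-\tilde G\mathcal R,\qquad\tilde G(0)=G(0).
$$

Hence $\tilde G-G=-\int_0^t\mathcal U(t,s)\,\tilde G(s)\mathcal R(s)\,ds$, where $\mathcal U$ is the exact propagator. In the Dyson series of $\mathcal U$, the single-site evolution never lowers the degree, and each factor $u\mathcal L_E$ lowers it by at most $k-1$. Reaching degree $|P|$ costs at least $\lceil(o+1-|P|)/(k-1)\rceil$ further powers of $u$.

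The error is therefore holomorphic on $|u|<1/\varepsilon$, bounded there by $2\cdot4^{|P|}$, and has a zero at $u=0$ whose order is at least the exponent in Eq. (6). The Schwarz lemma at $u=1$ completes the proof. ∎

Consider the dipole chain of Ref. [3], with spacing $d$, wavelength $\lambda_0$, and coherent and incoherent couplings $\Omega_{ij}$ and $\Gamma_{ij}$. Here $J_{\{i,j\}}\le2|\Omega_{ij}|+3|\Gamma_{ij}|$ and $\gamma=\Gamma/2$. For $d\ge\lambda_0$, the free-space couplings given there yield $J_{\{i,j\}}\le1.2\,\Gamma\lambda_0/(d|i-j|)$, so that

$$
A\le5\,(1+\ln N)\,\lambda_0/d .
$$

For a sufficiently dilute chain, the CEM thus converges at all times and for any drive. At any other spacing it converges on an initial time interval. Our constants are conservative, and the all-time statement does not reach the spacings simulated in Ref. [3].

## V. The Bad: Errors That Grow with the Order

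**Theorem 2.** *Two-body Hamiltonians on $N=o+1$ qubits attain the following single-site errors.*

*(a) For $o\ge1$ and $0<A\le10$, an error of at least $(A/20)^{2o}$ with action at most $A$.*

*(b) For $o\ge9$, an error of at least $2^{o/5}$ with action at most $22$.*

Part (a) shows that the exponent $2o$ of Theorem 1 is optimal. Part (b) shows that its threshold can be raised by at most a constant factor.

We use a register $\Lambda=\{1,\dots,o\}$ and an auxiliary qubit $0$, which is maximally mixed and uncorrelated with $\Lambda$. By autonomy, the CEM applies any unitary on $\Lambda$ exactly. Every such unitary can be composed of one- and two-qubit gates [14]. The entire truncation error will come from one kind of pulse, which has no effect on the true state.

**Lemma 1 (silent pulse).** *Let $\mathbf n\perp\mathbf n'$ be unit vectors, $0<\varphi\le\pi$, $f=2\pi-\varphi$ and $h=\sqrt{4\pi\varphi-\varphi^2}$. Apply*

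$$
H=\tfrac12\big(f\,\mathbf n\cdot\boldsymbol\sigma_1+h\,Z_0\,\mathbf n'\cdot\boldsymbol\sigma_1\big)
$$

*for unit time, which has action $h$. The exact state is unchanged. In the CEM, the index of $\kappa_\Lambda$ at site 1 is rotated about $\mathbf n$ through the angle $-\varphi$, and all other cumulants are unchanged. In particular, qubit 0 can be used again.*

*Proof.* Since $Z_0$ is conserved, the variables $x_0^x$ and $x_0^y$ never appear, and we can write $W=w+x_0^z\,v$ with $v(0)=0$. Let $\mathcal M$ and $\mathcal M'$ generate the rotations of site 1 about $\mathbf n$ and $\mathbf n'$. Both obey the product rule. Before truncation, Eq. (3) reads

$$
\begin{aligned}
\dot w&=f\mathcal Mw+h\,(\mathcal M'v+v\,\mathcal M'w),\\
\dot v&=f\mathcal Mv+h\,(\mathcal M'w-v\,\mathcal M'v-v^2\mathcal M'w).
\end{aligned}
$$

Every term in the range of $\mathcal M'$ contains site 1. If the same holds for $v$, all nonlinear terms vanish, and the remaining equations preserve this property of $v$.

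Cumulants without site 1 are therefore constant. For $1\in S\subsetneq\Lambda$, the tensors $w_S\pm v_S$ evolve with $f\mathcal M\pm h\mathcal M'$. They rotate through the angle $\sqrt{f^2+h^2}=2\pi$ and return to their initial values. In the exact dynamics this also holds for $S=\Lambda$. In the CEM, however, $x_0^zv_\Lambda$ has degree $o+1$ and is discarded, which leaves $\dot w_\Lambda=f\mathcal Mw_\Lambda$. ∎

The pulse changes only the moments of weight $o$, by the same amount as $\kappa_\Lambda$. The next lemma transfers such a change to one site, with an action that does not grow with $o$.

**Lemma 2 (readout).** *For $0<s\le1$ and an integer $L\ge1$, there is a unitary $U$ on $\Lambda$ with action at most $\pi s(L+1)/2$ such that*

$$
U^\dagger Z_1U=\pm\mu P+(\text{shorter strings}),\qquad|P|=o,\qquad\mu\ge s^{o-1}\,2^{-(o-1)2^{1-L}} .
$$

*Every string that occurs contains site 1.*

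*Proof.* In round $l=1,2,\dots$, group the remaining sites into pairs and discard one site of each pair, never site 1. This leaves $\nu_l=\lceil o/2^l\rceil$ sites. The $l$-th layer of $U$ applies to each pair of round $l$ a pulse of angle $\theta_l$, where $\sin\theta_l=s\min(1,2^{L-l})$. The action is $\sum_l\theta_l\le\frac\pi2\sum_l\sin\theta_l\le\pi s(L+1)/2$.

We choose the generators while conjugating $Z_1$ by the layers in reverse order. Suppose that the operator obtained so far lives on the $\nu_l$ remaining sites, and that exactly one of its strings covers them all. For a pair with kept site $i$ and discarded site $j$, take $Q=\sigma_i^\alpha Z_j$, with $\sigma_i^\alpha$ anticommuting with that string.

Conjugation sends each string $\tilde P$ either to itself or to $\cos\theta_l\,\tilde P+i\sin\theta_l\,Q\tilde P$. Supports never shrink, and site $j$ enters only through the second term. There is thus again exactly one string of full support, and its coefficient gains a factor $\pm\sin\theta_l$ for each pair. There are $o-1$ pairs in total, and the powers of $1/2$ add up to

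$$
\sum_{l>L}(l-L)(\nu_{l-1}-\nu_l)=\sum_{l\ge L}(\nu_l-1)\le(o-1)\,2^{1-L}.\qquad∎
$$

*Proof of Theorem 2(a).* Take $L=1$ and $s=A/10$, so that $\mu\ge(s/2)^{o-1}$. Start from the product state $2^{-o}(1+Z_1)$ and apply $U^\dagger$. All nonzero moments now contain site 1, so the cumulants equal the moments by Eq. (2). The only nonzero component of $\kappa_\Lambda$ is $\kappa(P)=\pm\mu$.

Apply a silent pulse with $\varphi=s^2$, about a coordinate axis perpendicular to the factor of $P$ at site 1. The pseudo-state then differs from the true state by

$$
\pm2^{-o}\mu\,\big[(\cos\varphi-1)P\pm\sin\varphi\,P'\big],
$$

where $P'$ differs from $P$ only at site 1. Rotate site 1 by $\pi/2$, which interchanges $P$ and $P'$ up to signs, and apply $U$. The error in $\langle Z_1\rangle$ is $\mu^2\sin\varphi\ge(s/2)^{2o}$. The action is at most $(2\pi+2\sqrt\pi)s<10s$. ∎

For part (b) we need a state whose highest cumulant is exponentially large. That short evolutions can produce such cumulants was noted in Ref. [15]. We use an example in which the cumulant can be computed exactly.

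*Proof of Theorem 2(b).* Since $o\ge9$, we can write $o-1=\sum_{v=1}^n(d_v-1)$ with each $d_v\in\{4,6\}$. Let $\chi_1,\dots,\chi_n$ be independent uniform signs. We prepare a diagonal state in which the $Z$-values of the sites are the $n-1$ products $\chi_v\chi_{v+1}$, together with enough copies of each $\chi_v$ that it appears on $d_v$ sites in all. This uses exactly $o$ sites.

To prepare it, start with one maximally mixed qubit for each $\chi_v$ and all other qubits in $|0\rangle$, and apply CNOT gates controlled by the former. These gates commute and can run simultaneously. Each has action $\pi/2$, and each site takes part in at most five. The action is at most $5\pi/2$.

The only nonzero component of $\kappa_\Lambda$ belongs to $Z_\Lambda=\prod_{i\in\Lambda}Z_i$. We compute it with the Leonov–Shiryaev formula [16]. It expresses a joint cumulant of products as a sum over partitions of all their factors. A partition contributes the product of the cumulants of its blocks, provided that the bipartite incidence graph of products and blocks is connected.

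By independence, a contributing block contains copies of only one $\chi_v$, so there are at least $n$ blocks. The incidence graph has one edge for each factor, hence $o+n-1$ edges. Connectedness therefore allows at most $n$ blocks, and a single partition contributes. The fourth and sixth cumulants of a uniform sign are $-2$ and $16$, so

$$
|\kappa(Z_\Lambda)|=\prod_{v:\,d_v=4}2\prod_{v:\,d_v=6}16\ \ge\ 2^{(o-1)/3}.
$$

A silent pulse about the $x$ axis with $\varphi=\pi$ reverses the sign of this cumulant, with action $\sqrt3\pi$. Now take Lemma 2 with $s=1$ and $L=4$. Map $Z_\Lambda$ to $P$ by single-qubit rotations and apply $U$. The error in $\langle Z_1\rangle$ is

$$
2\mu\,|\kappa(Z_\Lambda)|\ge2\cdot2^{(o-1)(1/3-1/8)}\ge2^{o/5}.
$$

The total action is at most $(5+\sqrt3)\pi<21.2$. ∎

In this family the mean-field error is at most 2 and order $o+1$ is exact, while order $o$ is exponentially wrong.

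## VI. The Ugly: Blow-Up in Finite Time

**Theorem 3.** *Let $o\ge2$.*

*(a) There are a product state of $o+1$ qubits and an infinitely differentiable two-body Hamiltonian $H(t)$ for which the solution of Eq. (3) becomes unbounded in finite time.*

*(b) With sufficiently many qubits, this can be achieved with action at most $A_*$, where $A_*$ is independent of $o$. For $o\ge16$, action $23$ suffices.*

*(c) For $o=2$ and three qubits, it can be achieved with finitely many constant Hamiltonians.*

Adding idle qubits extends part (a) to every $N>o$. For Hamiltonian dynamics, mean field and the exact order are thus the only orders that are guaranteed to have global solutions. This agrees with the pattern observed in Ref. [3].

*Proof.* We keep the register $\Lambda$ and the auxiliary qubit of Sec. V.

*Step 1: unbounded growth.* Let $R=Z_3\cdots Z_o$, with $R=1$ for $o=2$, and let $c=4/5$ and $s=3/5$. The operators $X_1R$, $Y_1$, $Z_1R$ obey the Pauli algebra and commute with site 2. Start with sites 1 and 2 in $|0\rangle$ and the others maximally mixed. Comparing spectra shows that a unitary on $\Lambda$ produces

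$$
2^o\rho=1+c\,(Z_1R+Z_2)+Z_1Z_2R+s\,(X_1X_2R-Y_1Y_2).
$$

Among these strings, only $Z_1R$ and $Z_2$ have disjoint supports. Hence $\kappa(Z_1Z_2R)=1-c^2=s^2$ and $\kappa(X_1X_2R)=s$. A silent pulse about the $y$ axis with $\varphi=\pi$ reverses these two cumulants and gives

$$
2^o\rho=1+c\,(Z_1R+Z_2)+(c^2-s^2)Z_1Z_2R-s\,(X_1X_2R+Y_1Y_2).
$$

The eigenvalues of this operator are $2c^2\pm2c$ and $2s^2\pm2s$. A further unitary therefore brings it to the form

$$
2^o\rho=1+\xi\,Z_1R+\eta\,Z_2+\zeta\,Z_1Z_2R,\tag{9}
$$

with $(\xi,\eta,\zeta)=(c+s,\;c-s,\;c^2-s^2)=(7/5,\,1/5,\,7/25)$.

On states of this form, the same silent pulse acts as $\zeta\mapsto2\xi\eta-\zeta$. This is the reflection that underlies the trace map of quasiperiodic chains [17]. CNOT gates onto site 2 interchange $\eta$ and $\zeta$. Alternating the two operations yields

$$
\eta_{j+1}=2\xi\eta_j-\eta_{j-1},\qquad\eta_0=1/5,\quad\eta_1=7/25 .
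$$

By induction, $\eta_{j+1}\ge\frac95\eta_j$ for $j\ge1$. Thus finitely many pulses make $\langle Z_2\rangle_o$ as large as we wish.

*Step 2: doubling with small action.* Write the pseudo-state on $\Lambda$ as $2^{-o}(1+M\tau)$, where $\tau$ is traceless and its Pauli coefficients form a unit vector. Then $M$ is the Euclidean norm of the vector of moments, and unitaries preserve it. We show that a large $M$ can be doubled with an action that vanishes as a power of $1/M$. Constants in this step depend only on $o$.

Every unitary on $\Lambda$ is a product of a bounded number of CNOT and one-qubit gates [14]. We can therefore fix one- and two-site strings $Q_1,\dots,Q_D$ such that $U(\boldsymbol\theta)=\prod_je^{-i\theta_jQ_j/2}$ reaches every unitary up to a phase. Define

$$
g_\tau(\boldsymbol\theta)=\prod_{i\in\Lambda}2^{-o}\,\mathrm{tr}\big[Z_i\,U(\boldsymbol\theta)\,\tau\,U(\boldsymbol\theta)^\dagger\big].
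$$

No factor vanishes identically, because some string occurs in $\tau$ and every string is unitarily equivalent to $Z_i$. The factors are analytic, so $g_\tau\not\equiv0$.

In the variables $u_j=\tan(\theta_j/2)$, the function $g_\tau\prod_j(1+u_j^2)^o$ is a polynomial of degree at most $p=2oD$. By compactness, its coefficient norm is bounded below uniformly in $\tau$. Rescaling the variables by $\vartheta\le1$ reduces this norm by at most a factor $\vartheta^p$. For polynomials of bounded degree, the coefficient norm is equivalent to the maximum on the unit cube. Hence there is a $\boldsymbol\theta\in[0,2\vartheta]^D$ with $|g_\tau(\boldsymbol\theta)|\ge c_1\vartheta^p$, where $c_1>0$.

Apply this $U(\boldsymbol\theta)$. In Eq. (2) for $\kappa(Z_\Lambda)$, the partition into single sites contributes $\pm(o-1)!\,M^og_\tau$. Every other partition contributes $O(M^{o-1})$. Thus

$$
|\kappa(Z_\Lambda)|\ge c_1\vartheta^pM^o-O(M^{o-1}).
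$$

A silent pulse about the $x$ axis now changes the vector of moments by at least $2\sin(\varphi/2)\,|\kappa(Z_\Lambda)|$ in norm. Choose $\vartheta=\varphi=M^{-\delta}$ with $\delta=1/(2p+2)$. For large $M$, the change is at least $c_2M^{o-1/2}$ with $c_2>0$. Since $o\ge2$, this exceeds $3M$ once $M\ge M_0$. The cycle therefore at least doubles $M$, and its action is $O(M^{-\delta/2})$.

*Step 3: proof of (a).* Reach $M\ge M_0$ by Step 1, and repeat Step 2 indefinitely. After $j$ cycles the norm is $M_j\ge2^jM_0$, so the actions are summable.

To make $H(t)$ smooth, describe each silent pulse in a frame that makes one full turn about $\mathbf n$. By covariance its effect is unchanged. Its single-site field becomes $-\varphi$, and its coupling axis rotates once. Every pulse of cycle $j$ is now a smooth Hamiltonian on $[0,1]$, and each of its derivatives is $O(2^{-j\delta/2})$.

Eq. (3) is linear in $H$. The replacement $H(t)\to\dot\psi(t)H(\psi(t))$ thus changes neither the outcome of a pulse nor its action. We use rescaled copies of one smooth step function $\psi$ to fit the $D+1$ pulses of cycle $j$ into a time $j^{-2}$, and we smooth the finitely many initial pulses in the same way.

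The cycles accumulate at a finite time $t_*$, where all derivatives of $H$ tend to zero. With $H=0$ afterwards, $H$ is infinitely differentiable. Since $M_j\to\infty$, the solution is unbounded as $t\to t_*$.

*Step 4: proof of (b).* We first obtain a site whose Bloch vector has length at least 8. For $o\ge16$, Theorem 2(b) does this with action below $21.2$, because $2^{16/5}-1>8$. For each of the finitely many smaller orders, Step 1 does it with finite action.

Run $2^m$ independent copies of this preparation in parallel, which does not increase the action. Then merge the selected sites pairwise in $m$ rounds. In round $j=0,1,\dots$, take two uncorrelated sites $a,b$ with Bloch vectors of length at least $2^{j+3}$, and align both vectors with the $z$ axis. Apply $e^{-i\theta_jX_aZ_b/2}$ with $\sin\theta_j=2^{-j-2}$. By autonomy the pair evolves linearly, so

$$
|\langle Y_a\rangle_o|\ge2^{-j-2}\,4^{j+3}=2^{j+4}.
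$$

All rounds together have action at most $\pi/4$.

Let $\Lambda$ consist of the last selected site and $o-1$ fresh qubits, and add a fresh auxiliary qubit. The equations on these $o+1$ sites are closed, and $M\ge2^{m+3}$. For large $m$, the entire sequence of cycles in Step 3 has action below 1. These equations therefore blow up within the stated action, unless the solution of the full system has already done so.

*Step 5: proof of (c).* Let $o=2$. Use Step 1 to reach Eq. (9) with $\xi+\eta\ge10$. A real rotation by $\pi/4$ in the span of $|01\rangle$ and $|10\rangle$ makes this state symmetric under $1\leftrightarrow2$, with $\langle X_1X_2\rangle_o=\langle Y_1Y_2\rangle_o$. Now apply

$$
H=\tfrac q2\,X_0(Y_1+Y_2)+\tfrac g2\,(X_1Y_2+Y_1X_2).
$$

Put $z=\langle Z_1\rangle_o$, $a=\langle X_0X_1\rangle_o$ and $b=\langle X_1X_2-Y_1Y_2\rangle_o$. The state and $H$ are invariant under $1\leftrightarrow2$ and under conjugation by $Z_0Z_1Z_2$. The closure thus gives $\langle X_0Z_1X_2\rangle_o=za$, and the equations of motion are

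$$
\dot z=-qa-gb,\qquad\dot a=z\,(q+ga),\qquad\dot b=2z\,(qa+2g).
$$

Initially $z\ge5$ and $a=b=0$. First take $(q,g)=(-1,0)$, which conserves $z^2+a^2$ and $b-a^2$. Stop when $a$ first reaches $-2$. At that time $b=4$ and $z=z_0\ge\sqrt{21}$.

Then take $q=g=1$ and set $\phi=\int z\,dt$, starting from $\phi=0$. Integration gives $a=-1-e^\phi$ and $b=6+2\phi-2e^\phi$, so $\ddot\phi=3e^\phi-2\phi-5$. For $\phi\ge0$ it follows that

$$
\dot\phi^2=z_0^2+6(e^\phi-1)-10\phi-2\phi^2\ \ge\ e^\phi+\big(20-5\phi+\tfrac12\phi^2\big)\ >\ e^\phi .
$$

Hence $\dot\phi>e^{\phi/2}$, and $\phi$ diverges within time 2. ∎

The mixed initial states are only a convenience. For $o\ge2$, each maximally mixed qubit can be obtained from a pure product state by entangling it with a partner that is idle afterwards. The CEM treats this step exactly, and it adds $\pi/2$ to the action.

## VII. Conclusions and Outlook

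Small action is an a priori criterion for the cumulant expansion, and it can be checked directly from the master equation. It guarantees exponential convergence for any system size, geometry and single-site drive. For two-body interactions the exponent is optimal, and the threshold is optimal up to a constant factor.

The counterexamples exhibit a mechanism of failure. The truncation shields the highest retained cumulant from couplings that act on all lower ones. This cumulant is a polynomial of degree $o$ in the moments, so returning the error to lower orders produces superlinear growth. The resulting divergence belongs to the equations, and no solver can remove it. It does not require three- or four-body terms, and Theorem 1 shows that such terms are harmless when the action is small.

The three-qubit annealers of Ref. [3] lie far outside the convergent regime. Their problem Hamiltonian contains $-16Z_1Z_2Z_3$, so a linear sweep of duration $T=10$ has $A\ge160$. We have not proved that those particular equations blow up, since our examples use specially designed time-dependent couplings. It remains open whether a single time-independent Hamiltonian produces blow-up from a product state at every order. It is also open where the two-body threshold lies between $1/452$ and $22$.
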